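\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmA}{Theorem A}
\newcommand{\ve}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\title[Large values of $\zeta'(\rho)$]{Large values of the derivative of the Riemann zeta function at its zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $0<c<1/2$. We show that for every large $T$ the zeta function has a zero $\rho=\beta+i\gamma$ with $\sqrt T<\gamma\le T$ and
$$
|\zeta'(\rho)|\ge\exp\left(c\sqrt{\frac{\log T\log\log\log T}{\log\log T}}\right).
$$
This has the shape of the Bondarenko--Seip bound for $|\zeta(1/2+it)|$, and it exceeds Ng's bound for $|\zeta'(\rho)|$ by an unbounded factor in the exponent. We obtain a similar result for $\zeta(\rho+i\delta)$ when $\delta\ll1/\log T$. The proof does not assume the Riemann Hypothesis, but it uses the recently established zero-free half-plane for Dirichlet $L$-functions. Its main step shows that a twisted second moment over the zeros is non-negative up to a power saving, uniformly in the twist.
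\end{abstract}

\maketitle

\section{Introduction and statement of results}

All non-trivial zeros $\rho=\beta+i\gamma$ of the Riemann zeta function are expected to be simple, so that $\zeta'(\rho)\neq0$. Under the Riemann Hypothesis, Gonek~\cite{gonek} proved that
\begin{equation}\label{gonek}
\sum_{0<\gamma\le T}|\zeta'(\rho)|^2\sim\frac{T}{24\pi}(\log T)^4 .
\end{equation}
Thus the mean square of $\zeta'(\rho)$ is a power of $\log T$. We are concerned here with its largest values.

For the zeta function itself, Montgomery~\cite{mont} (under the Riemann Hypothesis) and Balasubramanian and Ramachandra~\cite{bala} found values $|\zeta(1/2+it)|$, $t\le T$, of size
\begin{equation}\label{old}
\exp\left(c\sqrt{\frac{\log T}{\log\log T}}\right),
\end{equation}
and Soundararajan~\cite{sound} improved the constant by his resonance method. Write
$$
\cL(T)=\exp\left(\sqrt{\frac{\log T\log\log\log T}{\log\log T}}\right).
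$$
Bondarenko and Seip~\cite{bs} replaced~\eqref{old} by $\cL(T)^c$, and de la Bret\`eche and Tenenbaum~\cite{bt} showed that any $c<\sqrt2$ is admissible.

At the zeros the known results have remained at the level of~\eqref{old}. Ng~\cite{ng} proved that $|\zeta'(\rho)|$ reaches this size infinitely often, under hypotheses which follow from the Generalized Riemann Hypothesis. A large value of $|\zeta(1/2+it)|$ does not by itself give a large derivative at a neighbouring zero, since all the neighbouring zeros might be multiple. One therefore has to work with sums over zeros, and such sums lack the positivity on which the argument of Bondarenko and Seip depends. The recent preprint~\cite{near}, which studies large values of $\zeta$ close to its zeros, points to this obstacle and describes an analogue of~\cite{bs} as a challenging problem.

We prove such an analogue, both for $\zeta'(\rho)$ and for the values near the zeros. The only zero-free region we need is the following one, which we quote from the preprint~\cite{qrh}.

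\begin{thmA}
No Dirichlet $L$-function, including $\zeta(s)$, has a zero with $\re s>7/8$.
\end{thmA}

Theorem~A enters only through Lemma~\ref{major} below, but all three of our theorems depend on it.

\begin{theorem}\label{th1}
Let $0<c<1/2$. If $T$ is sufficiently large, then
$$
\max_{\sqrt T<\gamma\le T}|\zeta'(\rho)|\ge\cL(T)^c .
$$
\end{theorem}

As far as we know, no bound of this order was available before, even under the Generalized Riemann Hypothesis. The next theorem covers shifts by a bounded multiple of the mean spacing of the zeros.

\begin{theorem}\label{th2}
For every $A>0$ there is a $c_A>0$ such that for all sufficiently large $T$ and all real $\delta$ with $|\delta|\le A/\log T$ we have
$$
\max_{\sqrt T<|\gamma|\le T}|\zeta(\rho+i\delta)|\ge|\delta|\,\cL(T)^{c_A}.
$$
\end{theorem}

The large values in Theorem~\ref{th1} occur at many zeros.

\begin{theorem}\label{th3}
Let $0<c<1/2$ and $\ve>0$. For sufficiently large $T$ there are at least $T^{(1-c^2)/2-\ve}$ zeros with $\sqrt T<\gamma\le T$ and $|\zeta'(\rho)|\ge\cL(T)^c$. Under the Riemann Hypothesis there are at least $T^{1-c^2/2-\ve}$ of them.
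\end{theorem}

Section~\ref{secrev} explains what prevents the known arguments from working over zeros. In Section~\ref{secproof} we state three lemmas and deduce Theorem~\ref{th1} from them. The lemmas are proved in Section~\ref{seclem}, and Theorems~\ref{th2} and~\ref{th3} in Section~\ref{secmore}. Section~\ref{secend} discusses the limits of the method.

\section{The resonance method over zeros revisited}\label{secrev}

This section is informal, and in it we assume the Riemann Hypothesis. Take a weight $W\ge0$ and a resonator $R(t)=\sum r(m)m^{-it}$ with $r(m)\ge0$. Some value $|\zeta'(\rho)|^2$ is at least the quotient
$$
\sum_{\gamma>0}|\zeta'(\rho)|^2|R(\gamma)|^2W(\gamma)\Big/\sum_{\gamma>0}|R(\gamma)|^2W(\gamma).
$$
The numerator equals $\sum_{m,n}r(m)r(n)K(m/n)$, where
$$
K(x)=\sum_{\gamma>0}|\zeta'(\rho)|^2\cos(\gamma\log x)W(\gamma).
$$
When $m$ and $n$ are at most a small power of $T$, sums of this kind can be evaluated by the method of Conrey, Ghosh and Gonek~\cite{cgg}. Resonators of that length are used in~\cite{ng}, and they lead to~\eqref{old}.

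To reach $\cL(T)^c$ one needs a resonator with few terms whose integers $m$ are far larger than $T$. Resonators of this type were introduced by Aistleitner~\cite{aist}, who made them usable by merging integers whose ratio is $1+O(1/T)$. The terms that form a GCD sum are kept, and the remaining terms are discarded because they are non-negative or small. Over zeros there are three difficulties with this.

\begin{itemize}
\item The sum $K(m/n)$ transforms into an exponential sum involving primes, with a rational frequency whose denominator is enormous.
\item The main terms carry arithmetic factors which contain negative contributions.
\item The density $(\log t)^4$ in~\eqref{gonek} is not constant. Even for a Gaussian $W$, the Fourier transform of $W(t)(\log|t|)^4$ has a slowly decaying negative tail.
\end{itemize}

We deal with the first point by treating $x=m/n$ as an arbitrary real number. Then $K(x)$ is smaller than $T$ by a power unless $x$ is close to a fraction with small denominator. As the resonator has few terms, such an error can be summed trivially. For the second point we compute the main term at every fraction with denominator up to $T^{1/8}$, and find that it is positive. For the third we give $W$ a very weak singularity at the origin, which produces a positive tail that dominates the negative one.

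\section{Proof of Theorem~\ref{th1}}\label{secproof}

We set up the argument so that it also applies to Theorem~\ref{th2}. Fix $A\ge0$, let $T$ be large, and put
$$
L=\log T,\qquad\kappa=L^{-2/3}.
$$
Let $0\le\delta\le A/L$. For Theorem~\ref{th1} we take $A=\delta=0$. Implied constants may depend on $A$ and on other fixed parameters, and $\ve>0$ denotes an arbitrarily small number which may change from line to line. Zeros are counted with multiplicity. We write $e(y)=e^{2\pi iy}$, and $d(m)$ for the divisor function.

For a function $f(\alpha)=\sum f_k\alpha^k$ which is holomorphic on $|\alpha|\le(A+1)/L$, define
$$
\cD f=\sum_{k\ge1}(-1)^kf_{2k}\delta^{2k-2}.
$$
This equals $-f_2$ if $\delta=0$, and $(f(i\delta)+f(-i\delta)-2f(0))/(2\delta^2)$ if $\delta>0$. If $f$ is real on the real axis then $\cD f$ is real. Cauchy's estimates give
\begin{equation}\label{cauchy}
\cD f\ll L^2\max_{|\alpha|\le(A+1)/L}|f(\alpha)|.
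\end{equation}
Let $F(s)$ be the result of applying $\cD$ to $\alpha\mapsto\zeta(s+\alpha)\zeta(1-s-\alpha)$. At a zero we have
\begin{equation}\label{Frho}
F(\rho)=\begin{cases}\zeta'(\rho)\zeta'(1-\rho)&\text{if }\delta=0,\\[1mm]
\dfrac1{2\delta^2}\sum_\pm\zeta(\rho\pm i\delta)\zeta(1-\rho\mp i\delta)&\text{if }\delta>0.\end{cases}
\end{equation}
By~\eqref{cauchy} and the convexity bound,
\begin{equation}\label{conv}
F(\rho)\ll L^2\gamma^{1/2+\ve}\qquad(\gamma>0).
\end{equation}

Write $\rho=1/2+i\tau_\rho$, so that $\re\tau_\rho=\gamma$ and $|\im\tau_\rho|<1/2$. Our weight and kernel are\footnote{Up to normalization, $W$ is a gamma density, so its Fourier transform takes values in a sector. To our knowledge, weights with this property have also been used by Mahatab~\cite{maha}, in the divisor problem.}
$$
W(\tau)=\Big(\frac\tau{2\pi}\Big)^{-\kappa}e^{-\tau/T},\qquad
K(x)=\sum_{\gamma>0}F(\rho)\cos(\tau_\rho\log x)W(\tau_\rho).
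$$
Note that $|W(\tau_\rho)|\le e^{-\gamma/T}$, and that $T^\kappa=\exp(L^{1/3})=\cL(T)^{o(1)}$.

The following lemma is the core of the paper. Its proof, like those of Lemmas~\ref{gal} and~\ref{denom}, is postponed to Section~\ref{seclem}.

\begin{lemma}\label{kernel}
There is a number $\theta=\theta(A)\in(0,1/8]$, with $\theta(0)=1/8$, for which the following holds. Fix $\eta\in(0,\theta)$ and let $T$ be sufficiently large. For every $x\in[1/2,2]$ the number $K(x)$ is real, and
$$
K(x)\ge-T^{1-\eta}.
$$
If in addition $|x-a/q|\le3/T$ for a reduced fraction $a/q$ with $q\le T^\eta$, then
$$
K(x)\ge T^{1-\kappa}/q .
$$
\end{lemma}

For a finite set $\cM$ of positive integers put
$$
S(\cM)=\sum_{m,n\in\cM}\frac{\gcd(m,n)}{\sqrt{mn}} .
$$
De la Bret\`eche and Tenenbaum~\cite{bt} proved that
\begin{equation}\label{bt}
\sup_{|\cM|=N}\frac{S(\cM)}{N}=\cL(N)^{2\sqrt2+o(1)}\qquad(N\to\infty).
\end{equation}
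We need a set of this kind which lies in one dyadic interval.

\begin{lemma}\label{gal}
Fix $\eta>0$. There are a number $M$ and a non-empty set of integers $\cM\subset[M,2M)$ such that $|\cM|\le T^\eta$ and $S(\cM)\ge|\cM|\,\cL(T)^{2\sqrt{2\eta}+o(1)}$.
\end{lemma}

Fix $\eta\in(0,\theta)$, and take $\cM$ from Lemma~\ref{gal}. We merge neighbouring elements as in~\cite{aist}, using the square-root weights of~\cite{bs}. For integers $0\le j\le T\log2$ let
$$
\cM_j=\{m\in\cM:\ j\le T\log(m/M)<j+1\},\qquad r_j=|\cM_j|^{1/2},
$$
and define
$$
R(\tau)=\sum_jr_je^{-ij\tau/T},\qquad\Omega(\rho)=R(\tau_\rho)R(-\tau_\rho)W(\tau_\rho).
$$
We have $\sum r_j\le\sum r_j^2=|\cM|$, and hence
\begin{equation}\label{triv}
\Omega(\rho)\ll|\cM|^2e^{-\gamma/T}.
\end{equation}

\begin{lemma}\label{denom}
We have $\sum_{\gamma>0}|\Omega(\rho)|\ll TL|\cM|$.
\end{lemma}

Put $x_{jk}=e^{(j-k)/T}$, which lies in $[1/2,2]$. Expanding $\Omega(\rho)$ and using the symmetry in $j$ and $k$, we obtain
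$$
\sum_{\gamma>0}F(\rho)\Omega(\rho)=\sum_{j,k}r_jr_kK(x_{jk}).
$$
For a reduced fraction $a/q\in(1/2,2)$, let $\nu(a/q)$ be the number of pairs $(m,n)\in\cM^2$ with $m/n=a/q$. If such a pair lies in $\cM_j\times\cM_k$, then $|x_{jk}-a/q|\le3/T$. Since $m$ and $n$ determine each other, $\cM_j\times\cM_k$ contains at most $\min(|\cM_j|,|\cM_k|)\le r_jr_k$ of these pairs. Therefore
$$
\sum_{|x_{jk}-a/q|\le3/T}r_jr_k\ge\nu(a/q).
$$
Distinct fractions with denominators at most $T^\eta$ differ by at least $T^{-2\eta}$, so no pair $(j,k)$ belongs to two of them. Lemma~\ref{kernel} now gives
$$
\sum_{\gamma>0}F(\rho)\Omega(\rho)\ge T^{1-\kappa}\sum_{a/q:\ q\le T^\eta}\frac{\nu(a/q)}q-T^{1-\eta}|\cM|^2 .
$$
We have $S(\cM)=\sum\nu(a/q)/\sqrt{aq}\le\sqrt2\sum\nu(a/q)/q$, and the fractions with $q>T^\eta$ contribute at most $|\cM|^2T^{-\eta}\le|\cM|$ to the last sum. It follows that
$$
\sum_{\gamma>0}F(\rho)\Omega(\rho)\ge\frac{T^{1-\kappa}S(\cM)}{\sqrt2}-2T|\cM|.
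$$
By~\eqref{conv} and~\eqref{triv}, the zeros with $\gamma\le T^{4/7}$ or $\gamma>TL^2$ contribute $O(T^{6/7+\ve}|\cM|^2)$. This is $O(T|\cM|)$, because $|\cM|\le T^{1/8}$. Hence
\begin{equation}\label{mainineq}
\sum_{T^{4/7}<\gamma\le TL^2}|F(\rho)\Omega(\rho)|\ge T|\cM|\,\cL(T)^{2\sqrt{2\eta}+o(1)},
\end{equation}
and Lemma~\ref{denom} yields
\begin{equation}\label{maxF}
\max_{T^{4/7}<\gamma\le TL^2}|F(\rho)|\ge\cL(T)^{2\sqrt{2\eta}+o(1)}.
\end{equation}
Both estimates are uniform in $\delta$.

Now let $A=0$. Given $c<1/2$, choose $\eta$ with $c^2/2<\eta<1/8$. The point $\rho^*=1-\bar\rho$ is a zero with the same ordinate as $\rho$, and $|F(\rho)|=|\zeta'(\rho)\zeta'(\rho^*)|$. By~\eqref{maxF}, some zero with $T^{4/7}<\gamma\le TL^2$ therefore satisfies $|\zeta'(\rho)|\ge\cL(T)^{\sqrt{2\eta}+o(1)}$. Applying this with $T/(\log T)^2$ in place of $T$ proves Theorem~\ref{th1}.

\section{Proofs of the auxiliary lemmas}\label{seclem}

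\begin{proof}[Proof of Lemma~\ref{gal}]
Let $N=\lfloor T^\eta\rfloor$. By~\eqref{bt} there is a set $\mathcal N$ of $N$ integers with $S(\mathcal N)\ge N\cL(T)^{2\sqrt{2\eta}+o(1)}$. Put $\mathcal N_i=\mathcal N\cap[2^i,2^{i+1})$ and $J=\lceil2\log N/\log2\rceil$. If $m\in\mathcal N_i$, $n\in\mathcal N_j$ and $|i-j|>J$, then $\gcd(m,n)/\sqrt{mn}\le2^{-J/2}\le1/N$.

The identity $\gcd(m,n)=\sum_{h\mid m,\,h\mid n}\varphi(h)$ shows that the matrix $(\gcd(m,n)/\sqrt{mn})$ is positive semidefinite. So each block $\mathcal N_i\times\mathcal N_j$ contributes at most $(S(\mathcal N_i)+S(\mathcal N_j))/2$, and
$$
S(\mathcal N)\le N+(2J+1)\sum_iS(\mathcal N_i).
$$
Since $\sum|\mathcal N_i|=N$, some non-empty $\mathcal N_i$ satisfies $S(\mathcal N_i)/|\mathcal N_i|\ge(S(\mathcal N)/N-1)/(2J+1)$. We take this set for $\cM$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{denom}]
We have $|R(-\tau)|=|R(\bar\tau)|$, and $|R|^2$ is subharmonic. Thus
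$$
|R(\tau_\rho)R(-\tau_\rho)|\ll\int_{-2}^2\int_{\gamma-1}^{\gamma+1}|R(u+iv)|^2\,du\,dv .
$$
There are $O(\log(u+2))$ ordinates within distance $1$ of $u$, so
$$
\sum_{\gamma>0}|\Omega(\rho)|\ll\int_{-2}^2\int_0^\infty|R(u+iv)|^2e^{-u/T}\log(u+2)\,du\,dv .
$$
The function $R$ has period $2\pi T$. By Parseval's identity, the integral of $|R(u+iv)|^2$ over one period is $2\pi T\sum r_j^2e^{2jv/T}\ll T|\cM|$. Summing over the periods completes the proof.
\end{proof}

The proof of Lemma~\ref{kernel} requires four further lemmas. From now on $x\in[1/2,2]$, and $\alpha$ is a complex number with $|\alpha|\le(A+1)/L$. All estimates are uniform in $x$ and $\alpha$. Put $\omega=2\pi ie^{-i/T}$, and define
$$
\Lambda_\alpha(n)=\Lambda(n)(1-n^\alpha),\qquad b(m)=\tfrac12d(m)\log x+\sum_{nl=m}\Lambda_\alpha(n)d(l),
$$
$$
E_\alpha(x)=x^{1/2+\alpha-\kappa}\sum_{m\ge1}b(m)m^{-\kappa}e^{-\omega mx}.
$$
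The series converges because $\re\omega=2\pi\sin(1/T)>0$.

The first step is the usual contour integration for sums over zeros~\cite{gonek,cgg}. We combine it with the classical evaluation of exponentially weighted moments through the Mellin transform of $e^{-y}$ (compare~\cite[Chapter~VII]{titch}).

\begin{lemma}\label{transform}
The number $K(x)$ is real, and
$$
K(x)=\re\cD E_\alpha(x)+\re\cD E_\alpha(1/x)+O(T^{1/2+\ve}).
$$
\end{lemma}

\begin{proof}
Write the functional equation as $\zeta(s)=\Delta(s)\zeta(1-s)$. For $s=1/2+i\tau$ with $\im s\ge2$ put
$$
\Xi(s)=\frac{\zeta'}\zeta(s)-\frac12\frac{\Delta'}\Delta(s),\qquad H(s)=F(s)\cos(\tau\log x)W(\tau).
$$
Then $\Xi(1-\bar s)=-\overline{\Xi(s)}$ and $H(1-\bar s)=\overline{H(s)}$. The second relation shows that $K(x)=\sum_{\gamma>0}H(\rho)$ is real.

We integrate $\Xi H$ around the half-strip $-\ve\le\re s\le1+\ve$, $\im s\ge2$. The top side tends to zero along suitable heights, because $W$ decays exponentially. The bottom side contributes $O(L^2)$, and the contributions of the two vertical sides are complex conjugates. Hence $K(x)=\re\cD I_\alpha(x)+\re\cD I_\alpha(1/x)+O(L^2)$, where
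$$
I_\alpha(x)=\frac1{2\pi}\int_2^\infty\Xi(s)\zeta(s+\alpha)^2\Delta(1-s-\alpha)W(\tau)x^{1/2-s}\,dt,\qquad s=1+\ve+it.
$$
Put $v=\alpha-\kappa$. From $\Delta(1-s)=2(2\pi)^{-s}\cos(\pi s/2)\Gamma(s)$ and Stirling's formula we obtain
\begin{align*}
\Delta(1-s-\alpha)W(\tau)&=\Gamma(s+v)\omega^{-s-v}\big(1+O(t^{-1}+T^{-1})\big),\\
-\frac{\Delta'}\Delta(s)&=\frac{\Gamma'}\Gamma(s+v)-\log\omega+O(t^{-1}+T^{-1}).
\end{align*}
Since $\Gamma(s+v)\omega^{-s-v}\ll t^{1/2+2\ve}e^{-t/T}$ for $t\ge2$, the error terms contribute $O(T^{1/2+3\ve})$. In the main terms the integration may be extended to all real $t$ at a cost of $O(1)$.

We now expand the Dirichlet series. We then use the formula
$$
\frac1{2\pi i}\int_{(1+\ve)}\Gamma(s+v)\omega^{-s-v}y^{-s}\,ds=y^ve^{-\omega y}\qquad(y>0)
$$
and its derivative with respect to $v$, both at $y=mx$. Up to the errors just described, $I_\alpha(x)$ equals
$$
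x^{1/2+\alpha-\kappa}\sum_{m\ge1}\Big(\tfrac12d(m)\log(mx)-\sum_{nl=m}\Lambda(n)n^\alpha d(l)\Big)m^{-\kappa}e^{-\omega mx}.
$$
This is $E_\alpha(x)$, because $\frac12d(m)\log m=\sum_{nl=m}\Lambda(n)d(l)$. The lemma follows from~\eqref{cauchy}.
\end{proof}

\begin{lemma}[Minor arcs]\label{minor}
Suppose that $|x-a/q|\le q^{-2}$ for a reduced fraction with $T^{1/4}\le q\le T^{3/4}$. Then $E_\alpha(x)\ll T^{7/8+\ve}$.
\end{lemma}

\begin{proof}
We have $\re\omega\asymp1/T$ and $\omega-2\pi i\ll1/T$. So the terms with $m>TL^2$ are negligible, and by partial summation it suffices to prove
$$
\sum_{m\le X}b(m)e(-mx)\ll T^{7/8+\ve}\qquad(X\le TL^2).
$$
We use the standard estimates~\cite[Lemmas 13.7 and 13.8]{ik}, in which $|g_m|,|h_n|\le1$:
\begin{align}
\sum_{m\le Y}\max_{y\le X/m}\Big|\sum_{n\le y}e(-mnx)\Big|&\ll(Y+X/q+q)L,\label{typeI}\\
\sum_{\substack{mn\le X\\m,n>Y}}g_mh_ne(-mnx)&\ll(X/Y+X/q+q)^{1/2}X^{1/2}L^2.\label{typeII}
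\end{align}
For $Y\asymp V:=T^{1/4}$, both right-hand sides are $O(T^{7/8+\ve})$.

Insert Vaughan's identity
$$
\Lambda=\Lambda_{\le V}+\mu_{\le V}*\log-\mu_{\le V}*\Lambda_{\le V}*1+\mu_{>V}*\Lambda_{>V}*1
$$
and $d=1*1$ into the definition of $b$. Since $n^\alpha$ is completely multiplicative, we obtain $O(1)$ convolutions of at most five functions, each of size $O(L)$. Split the variables into dyadic ranges $[N_i,2N_i)$ and put $P=\prod N_i$. There are $O(L^5)$ boxes, and those with $P\le T^{7/8}$ are estimated trivially.

Let $P>T^{7/8}$. If the variables can be divided into two groups whose products are both $\gg V$, we apply~\eqref{typeII}. This is possible for the last term of Vaughan's identity. It is also possible whenever $\max N_i\le P/V$: either some $N_i$ lies in $[V,P/V]$, or all $N_i$ are less than $V$ and a partial product lies in $[V,V^2]$.

In the remaining case some $N_i$ exceeds $P/V>V$. The corresponding function is then one of $1$, $n^\alpha$, $\log n$ and $n^\alpha\log n$, and the product of the other variables is $O(V)$. Partial summation and~\eqref{typeI} give the required bound.
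\end{proof}

For a reduced fraction $a/q$ we write
$$
z=\omega x-2\pi ia/q=|z|e^{i\phi},\qquad U=T|z|.
$$
Then $\re z\ge1/T$, so we may take $|\phi|<\pi/2$. Moreover
\begin{equation}\label{U}
U\asymp1+T|x-a/q|,\qquad\frac\pi2-|\phi|\ge\cos\phi\ge\frac1U .
\end{equation}
Put
$$
u_q(m)=\frac{\mu(q/(q,m))}{\varphi(q/(q,m))},\qquad B_q(s)=\sum_{m\ge1}\frac{b(m)u_q(m)}{m^s}.
$$
The next proof shows that $B_q$ continues meromorphically to $\re s\ge1/16$. Let $\mathcal C$ be the positively oriented circle $|w|=(A+2)/L$.

\begin{lemma}[Major arcs]\label{major}
If $qU\ll T^{1/4}$, then $E_\alpha(x)=P_\alpha+O(T^{7/8+\ve})$, where
$$
P_\alpha=\frac{x^{1/2+\alpha-\kappa}}{2\pi i}\int_{\mathcal C}\Gamma(1+w-\kappa)z^{\kappa-1-w}B_q(1+w)\,dw .
$$
\end{lemma}

\begin{proof}
We have $e^{-\omega mx}=e(-am/q)e^{-mz}$. Sort the integers $m$ according to $g=(m,q)$, and expand $e(-am/q)$ in Dirichlet characters modulo $k=q/g$. The series in $E_\alpha(x)$ becomes
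\begin{equation}\label{chars}
\sum_{gk=q}\frac1{\varphi(k)}\sum_{\chi\bmod k}G(\bar\chi)\chi(-a)\,\frac1{2\pi i}\int_{(2)}\Gamma(s-\kappa)z^{\kappa-s}g^{-s}B(s;g,\chi)\,ds .
\end{equation}
Here $G(\bar\chi)$ is the Gauss sum, which has modulus at most $\sqrt k$, and $B(s;g,\chi)=\sum_mb(gm)\chi(m)m^{-s}$.

A comparison of Euler products gives
$$
\sum_m\frac{d(hm)\chi(m)}{m^s}=L(s,\chi)^2Q_h(s),\qquad Q_h(s)=\prod_{p^j\|h}\big(j+1-j\chi(p)p^{-s}\big),
$$
and $|Q_h(s)|\le d(h)^2$ for $\re s\ge0$. With $n'=n/(n,g)$ it follows that
$$
B(s;g,\chi)=L(s,\chi)^2\Big(\tfrac12Q_g(s)\log x+\sum_n\frac{\Lambda_\alpha(n)\chi(n')}{n'^{\,s}}Q_{g/(n,g)}(s)\Big).
$$
On separating the powers of the primes dividing $g$, we obtain
\begin{equation}\label{Bg}
B(s;g,\chi)=L(s,\chi)^2\Big(Q_g(s)\Big(\frac{L'}L(s-\alpha,\chi)-\frac{L'}L(s,\chi)\Big)+Q^*(s)\Big).
\end{equation}
The function $Q^*$ is holomorphic and $O(T^\ve)$ for $\re s\ge1/16$. Indeed $|n^\alpha|\le(gn')^{|\alpha|}\ll n'^{1/32}$, so the powers of a prime $p$ with $p^j\|g$ contribute $O(d(g)^2j\log p)$.

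By Theorem~A and the functional equation, every zero $\rho=\beta+i\gamma$ of $L(s,\chi)$ with $\beta>0$ satisfies $1/8\le\beta\le7/8$. We move the integrals in~\eqref{chars} to $\re s=1/16$. On this line the logarithmic derivatives in~\eqref{Bg} are $O(\log(k(|t|+2)))$.

The poles at $s=1$ and $s=1+\alpha$ occur only for principal characters. Their Gauss sums equal $\mu(k)$, so these characters together give the Dirichlet series $B_q(s)$, and these poles contribute $P_\alpha$ to $E_\alpha(x)$. The only other possible poles are the points $\rho+\alpha$. There the residue of $B(s;g,\chi)$ is $L(\rho+\alpha,\chi)^2Q_g(\rho+\alpha)$ times the multiplicity of $\rho$.

Let $s=\sigma+it$ with $1/16\le\sigma\le15/16$. Stirling's formula with~\eqref{U}, and the convexity bound, give
$$
\Gamma(s-\kappa)z^{\kappa-s}\ll\Big(\frac TU\Big)^{\sigma}(1+|t|)^{\sigma-1/2}e^{-|t|/U},\qquad L(s,\chi)^2\ll\big(k(1+|t|)\big)^{1-\sigma+\ve}.
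$$
So the new lines of integration contribute $O(T^{1/16+\ve}(qU)^{23/16})=O(T^{1/2})$ in total. The zeros with $|\gamma|>UL^2$ contribute $O(1)$.

Fix $k\mid q$ and put $Y=kU\ll T^{1/4}$. Including the factor $G(\bar\chi)/\varphi(k)$, each remaining zero contributes $O(T^{\beta+\ve}Y^{1/2-\beta})$. There are $O(YT^\ve)$ such zeros for all $\chi$ modulo $k$ together, so those with $\beta\le1/2$ give $O(T^{3/4+\ve})$. For the others we use the zero-density estimate
$$
\sum_{\chi\bmod k}\#\{\rho:\ \beta\ge\sigma,\ |\gamma|\le H\}\ll(kH)^{3(1-\sigma)}(\log kH)^{14}\qquad(1/2\le\sigma\le1,\ H\ge2),
$$
which is contained in~\cite[Theorem 12.1]{topics}. Their contribution is
$$
\ll T^\ve\max_{1/2\le\sigma\le7/8}T^\sigma Y^{1/2-\sigma+3(1-\sigma)}=T^\ve\max_{1/2\le\sigma\le7/8}\Big(\frac T{Y^4}\Big)^\sigma Y^{7/2}\ll T^{7/8+\ve}.
$$
Summing over the divisors $k$ of $q$ completes the proof.
\end{proof}

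\begin{lemma}[Sign of the main term]\label{sign}
If $qU\ll T^{1/4}$, then $P_\alpha\ll TL^2/(qU)$. Furthermore, there is a number $\theta=\theta(A)\in(0,1/8]$, with $\theta(0)=1/8$, such that for $qU\le T^\theta$ and sufficiently large $T$ we have
$$
\re\cD P_\alpha\gg\frac{L^4}q|z|^{\kappa-1}\cos\big((1-\kappa)\phi\big)>0 .
$$
\end{lemma}

\begin{proof}
We first evaluate $B_q(1+w)$ for $w\in\mathcal C$. For $k\mid q$ put $D_k(s)=\sum_md(m)u_k(m)m^{-s}$. We have
$$
u_k(m)=\prod_{p^j\|k}\frac{p\,\mathbf 1_{p^j\mid m}-\mathbf 1_{p^{j-1}\mid m}}{p-1},\qquad(1-y)^2\sum_{h\ge j}(h+1)y^h=y^j(j+1-jy).
$$
These two identities give
$$
k^{1+2w}D_k(1+w)=\zeta(1+w)^2\prod_{p^j\|k}\Big((j+1)p^{jw}-jp^{(j+1)w}-\frac{jp^{(j-1)w}(p^w-1)^2}{p-1}\Big).
$$
On $\mathcal C$ each factor of the product is $1+O(j\log p/L)$, and its last term is $O(j\log p/L^2)$. Hence
\begin{equation}\label{Dk}
k^{1+2w}D_k(1+w)=\frac{\Pi_k(w)}{w^2}+O(L),\qquad\Pi_k(w)=\prod_{p^j\|k}\big((j+1)p^{jw}-jp^{(j+1)w}\big),
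\end{equation}
and $\Pi_k(w)=1+O(\log k/L)$. In particular $D_k(1+w)\ll L^2/k$.

Since $u_q(nl)=u_{q/(q,n)}(l)$, we have
\begin{align*}
B_q(s)={}&D_q(s)\Big(\frac{\log x}2-\frac{\zeta'}\zeta(s)+\frac{\zeta'}\zeta(s-\alpha)\Big)\\
&+\sum_{(n,q)>1}\frac{\Lambda_\alpha(n)}{n^s}\big(D_{q/(q,n)}(s)-D_q(s)\big).
\end{align*}
Take $s=1+w$. In the last sum we keep only the terms $\Lambda_\alpha(n)n^{-s}D_{q/n}(s)$ with $n\mid q$. To bound the others we use $(1-n^\alpha)n^{-w}\ll n^{O(1/L)}(\log n)/L$. The discarded terms belonging to a prime $p$ with $p^j\|q$ then add up to
$$
\ll\frac{L^2}q\cdot\frac{j(\log p)^2}{pL},
$$
and the sum of this over $p\mid q$ is $O(L^2/q)$. As $|w-\alpha|\ge1/L$, we conclude from~\eqref{Dk} that
\begin{equation}\label{Bq}
q^{1+2w}B_q(1+w)=\Psi(w,\alpha)+O(L^2),
\end{equation}
where
$$
\Psi(w,\alpha)=\frac1{w^2}\Big(\Pi_q(w)\Big(\frac1w-\frac1{w-\alpha}\Big)+\sum_{n\mid q}\Lambda_\alpha(n)n^w\Pi_{q/n}(w)\Big)\ll L^3 .
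$$
This proves the upper bound for $P_\alpha$.

Next we write
$$
z^{\kappa-1-w}=|z|^{\kappa-1-w}\big(\cos((1+w-\kappa)\phi)-i\sin((1+w-\kappa)\phi)\big),
$$
and accordingly $P_\alpha=P_\alpha^{\cos}-iP_\alpha^{\sin}$. Both parts are holomorphic in $\alpha$ and real for real $\alpha$, so $\re\cD P_\alpha=\cD P_\alpha^{\cos}$. The singularity of the weight is used at this point. It ensures that $\cos((1-\kappa)\phi)\ge\sin(\pi\kappa/2)\ge\kappa$, and therefore
$$
\cos\big((1+w-\kappa)\phi\big)=\cos\big((1-\kappa)\phi\big)\big(1+O(L^{-1/3})\big)\qquad(w\in\mathcal C).
$$
Also $x^{\alpha-\kappa}\Gamma(1+w-\kappa)=1+O(\kappa)$. Put
$$
\ell=\log\frac T{q^2U},\qquad\Phi(\alpha)=\frac1{2\pi i}\int_{\mathcal C}e^{\ell w}\Psi(w,\alpha)\,dw .
$$
Then~\eqref{Bq} and~\eqref{cauchy} give
\begin{equation}\label{reP}
\re\cD P_\alpha=\frac{\sqrt x}q|z|^{\kappa-1}\cos\big((1-\kappa)\phi\big)\big(\cD\Phi+O(L^{11/3})\big).
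\end{equation}
It remains to show that $\cD\Phi\gg L^4$.

Suppose first that $A=0$ and $qU\le T^{1/8}$. Then $\ell\ge3L/4$ and $\log q\le\ell/6$. With $h=w\log p$, the factor of $\Pi_k(w)$ at $p$ is
$$
1-\frac{j(j+1)}2h^2-\frac{j(j+1)(2j+1)}6h^3-\frac{j(j+1)(3j^2+3j+1)}{24}h^4-\cdots .
$$
There is no linear term, and the three fractions are at most $j^2$, $j^3$ and $j^4$ respectively. Products of two quadratic terms are positive. Hence
$$
\Pi_q(w)=1+\pi_2w^2+\pi_3w^3+\pi_4w^4+\cdots,\qquad\pi_r\ge-(\log q)^r\quad(r=2,3,4).
$$
Since $\cD$ extracts minus the coefficient of $\alpha^2$, we have
$$
\cD\Psi=\frac{\Pi_q(w)}{w^5}+\frac1{2w^2}\sum_{n\mid q}\Lambda(n)(\log n)^2n^w\Pi_{q/n}(w).
$$
Taking the residue at $w=0$, we find that
\begin{align*}
\cD\Phi&=\frac{\ell^4}{24}+\frac{\pi_2\ell^2}2+\pi_3\ell+\pi_4+\frac12\sum_{n\mid q}\Lambda(n)(\log n)^2(\ell+\log n)\\
&\ge\ell^4\Big(\frac1{24}-\frac1{72}-\frac1{216}-\frac1{1296}\Big)=\frac{29}{1296}\,\ell^4\gg L^4 .
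\end{align*}

Now suppose that $A>0$ and $qU\le T^\theta$. Then $\log q\le\theta L$ and $\ell=L+O(\theta L)$. With implied constants that depend on $A$ but not on $\theta$, we obtain
\begin{align*}
\Phi(\alpha)&=\frac1{2\pi i}\int_{\mathcal C}\frac{e^{Lw}}{w^2}\Big(\frac1w-\frac1{w-\alpha}\Big)dw+O(\theta L^2)\\
&=\frac{L^2}2-\frac{e^{\alpha L}-1-\alpha L}{\alpha^2}+O(\theta L^2).
\end{align*}
Put $\lambda=\delta L\in[0,A]$. By~\eqref{cauchy},
$$
\cD\Phi=L^4\Big(\frac{\cos\lambda-1+\lambda^2/2}{\lambda^4}+O(\theta)\Big),
$$
where the fraction is read as $1/24$ at $\lambda=0$. This fraction is continuous and positive on $[0,A]$. So $\cD\Phi\gg L^4$ if $\theta=\theta(A)$ is small enough.
\end{proof}

As a check on the normalization, take $\delta=0$ and $x=a=q=1$. Lemmas~\ref{transform} and~\ref{major} together with~\eqref{reP} give $K(1)\sim T^{1-\kappa}L^4/(24\pi)$, which agrees with~\eqref{gonek}.

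\begin{proof}[Proof of Lemma~\ref{kernel}]
Take $\theta$ from Lemma~\ref{sign}. We claim that
\begin{equation}\label{onesided}
\re\cD E_\alpha(x)\ge-O(T^{1-\theta+\ve})\qquad\text{for all }x\in[1/2,2].
\end{equation}
By Dirichlet's theorem there is a reduced fraction with $q\le T^{3/4}$ and $|x-a/q|\le q^{-1}T^{-3/4}$. If $q\ge T^{1/4}$, the claim follows from Lemma~\ref{minor} and~\eqref{cauchy}. Otherwise $qU\ll T^{1/4}$ by~\eqref{U}, and Lemma~\ref{major} gives $\cD E_\alpha(x)=\cD P_\alpha+O(T^{7/8+\ve})$. By Lemma~\ref{sign}, the real part of $\cD P_\alpha$ is positive if $qU\le T^\theta$, and it is $O(L^4T^{1-\theta})$ if $qU>T^\theta$. This proves~\eqref{onesided}. Applying it to $x$ and to $1/x$ in Lemma~\ref{transform}, we obtain $K(x)\ge-T^{1-\eta}$ for large $T$.

Now let $|x-a/q|\le3/T$ with $q\le T^\eta$. For this fraction we have $U\ll1$. Consequently $qU\le T^\theta$, $|z|\asymp1/T$ and $\cos((1-\kappa)\phi)\ge1/U\gg1$. We use Lemmas~\ref{major} and~\ref{sign} for $x$, and~\eqref{onesided} for $1/x$. For some constant $c_1>0$ this gives
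$$
K(x)\ge\frac{c_1L^4T^{1-\kappa}}q-O(T^{1-\theta+\ve}).
$$
Since $q\le T^\eta$ and $\eta<\theta$, the right-hand side is at least $T^{1-\kappa}/q$ for large $T$.
\end{proof}

\section{Proofs of Theorems~\ref{th2} and~\ref{th3}}\label{secmore}

\begin{proof}[Proof of Theorem~\ref{th2}]
The case $\delta=0$ is trivial, and by complex conjugation we may assume that $\delta>0$. Take $\eta=\theta(A)/2$. We have $|\zeta(1-\rho\mp i\delta)|=|\zeta(\rho^*\pm i\delta)|$. So~\eqref{Frho} and~\eqref{maxF} provide a zero with $T^{4/7}<\gamma\le TL^2$, and a choice of sign, for which
$$
|\zeta(\rho\pm i\delta)|\ge\delta\,\cL(T)^{\sqrt{\theta(A)}+o(1)}.
$$
If the sign is negative we pass to the zero $\bar\rho$, using $|\zeta(\bar\rho+i\delta)|=|\zeta(\rho-i\delta)|$. Finally we replace $T$ by $T/(\log T)^2$, which preserves the condition $\delta\le A/\log T$. The theorem follows for any $c_A<\sqrt{\theta(A)}$.
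\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Take $A=0$, and choose $c'$ and $\eta$ with $c<c'<\sqrt{2\eta}<1/2$. By Lemma~\ref{denom}, for large $T$ the zeros with $|F(\rho)|\le\cL(T)^{2c'}$ account for at most half of the lower bound in~\eqref{mainineq}. By~\eqref{conv} and~\eqref{triv}, each of the other zeros contributes $O(T^{1/2+\eta+\ve}|\cM|)$. So there are $\gg T^{1/2-\eta-\ve}$ of them. Under the Riemann Hypothesis we may replace~\eqref{conv} by $F(\rho)\ll\gamma^\ve$, and the count becomes $\gg T^{1-\eta-\ve}$.

These zeros are simple, since $F(\rho)\ne0$. For each of them, one of $|\zeta'(\rho)|$ and $|\zeta'(\rho^*)|$ exceeds $\cL(T)^{c'}$, and no zero arises more than twice in this way. It remains to replace $T$ by $T/(\log T)^2$ and to take $\eta$ sufficiently close to $c^2/2$.
\end{proof}

\section{Concluding remarks}\label{secend}

The constant $1/2$ in Theorem~\ref{th1} is $\sqrt{2\theta}$ with $\theta=1/8$, and this value of $\theta$ comes from the half-plane in Theorem~A. We do not reach the constant $\sqrt2$ which is known for $|\zeta(1/2+it)|$. That would require a resonator with almost $T$ terms, and the error in Lemma~\ref{kernel} could then no longer be summed trivially.

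What the proof makes large is the geometric mean of $|\zeta'(\rho)|$ and $|\zeta'(1-\bar\rho)|$. The result therefore does not profit from the growth of $\zeta$ to the left of the critical line. On the other hand, without the Riemann Hypothesis the proof does not show that the zero it finds lies on that line.

The positivity in Lemma~\ref{kernel} depends on the weight being concentrated around the origin. For this reason, as in~\cite{bs}, we cannot place the large value in a prescribed interval $[T,2T]$. It also depends on treating the shifts $\delta$ and $-\delta$ together, which is why Theorem~\ref{th2} allows ordinates of both signs.

\end{document}
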